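\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sym{\mathcal{S}}
\def\one{\mathbf{1}}
\def\dto{\overset{d}{\longrightarrow}}
\DeclareMathOperator\var{Var}
\DeclareMathOperator\gama{gamma}
\DeclareMathOperator\PD{PD}

\title[Euclidean random permutations: a short proof]{A short proof of the limit laws for Euclidean random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Elboim and Peled on the cycle lengths of spatial random permutations on a Euclidean torus. It covers every dimension and all of their sub-critical, critical and super-critical regimes. The proof rests on one identity: once the longest cycle is deleted, the cycle counts have an explicit density with respect to independent Poisson variables. Before normalization this density is bounded in $L^2$. The limit laws then follow from a Chernoff bound when there are no macroscopic cycles, and from weak convergence of Poisson processes when there are. No contour integration is used.
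\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Euclidean random permutation, a model that originates in the Matsubara--Feynman description of the Bose gas \cite{Mat,Fey}. Elboim and Peled \cite{EP} determined its limiting cycle lengths in all dimensions, and our purpose is to prove their three main theorems by a single elementary method. We first recall the model and the theorems. Earlier work is discussed in Section~\ref{sec:background}.

Fix an integer $d\ge1$, a real $\theta>0$ and a probability density $\varphi$ on $\R^d$ which is a Schwartz function and has mean zero. Its covariance matrix is denoted by $\Sigma$, or by $\sigma^2$ when $d=1$. For $L>0$ put $\Lambda:=[0,L)^d$ and $\varphi_\Lambda(x):=\sum_{k\in\Z^d}\varphi(x+Lk)$. The model is the random pair $(\mathbf x,\pi)\in\Lambda^N\times\Sym_N$ with density proportional to
\begin{equation}\label{eq:model}
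\theta^{C(\pi)}\prod_{i=1}^N\varphi_\Lambda(x_{\pi(i)}-x_i),
\end{equation}
where $\Sym_N$ is the symmetric group and $C(\pi)$ counts the cycles of $\pi$. The particle density $\rho:=N/L^d$ may depend on $N$.

Let $L_1$ be the length of the cycle through $1$, and let $\ell_1\ge\ell_2\ge\cdots$ list all cycle lengths, followed by zeros. The fraction of points in macroscopic cycles is
\[
\nu:=\lim_{\epsilon\downarrow0}\liminf_{N\to\infty}\P(L_1\ge\epsilon N).
\]
As in \cite{EP}, the Poisson--Dirichlet law $\PD(\theta)$ is the limit law of $\frac1n(\ell_1,\ell_2,\dots)$ under the Ewens measure on $\Sym_n$, which is proportional to $\theta^{C(\pi)}$. The law $\gama(\frac12,1)$ has density $(\pi x)^{-1/2}e^{-x}$ on $(0,\infty)$. Set
\[
\kappa:=\frac{\theta}{(2\pi)^{d/2}\sqrt{\det\Sigma}},\qquad \rho_c:=\theta\sum_{j\ge1}\varphi^{*j}(0),
\]
where $\varphi^{*j}$ is the $j$-fold convolution. We shall see that $\theta\varphi^{*j}(0)\sim\kappa j^{-d/2}$, so $\rho_c$ is finite exactly when $d\ge3$. For a real number $0<\rho\le\rho_c$, define a random variable $Y$ by
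\begin{equation}\label{eq:Y}
\P(Y=j)=\theta\rho^{-1}\varphi^{*j}(0)\,r_*^j,\qquad j\ge1,
\end{equation}
where $r_*\in(0,1]$ is the unique number for which these values sum to $1$. Thus $r_*=1$ if and only if $\rho=\rho_c$.

\begin{thm}[One dimension]\label{thm:1}
Let $d=1$ and $N\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item (Sub-critical I) If $\rho$ is fixed, then $\nu=0$ and $L_1\dto Y$.
\item (Sub-critical II) If $\rho\to\infty$ and $\rho=o(\sqrt N)$, then $\nu=0$ and
\[\frac{\theta^2L_1}{2\sigma^2\rho^2}\dto\gama\Big(\frac12,1\Big).\]
\item (Critical) If $\rho/\sqrt N\to\alpha\in(0,\infty)$, then $\nu=1$ and $L_1/N$ converges in distribution to the law with density
\begin{equation}\label{eq:density}
\frac{\theta\,h(1-x)}{h(1)}\sum_{m\in\Z}e^{-2\pi^2\sigma^2\alpha^2m^2x},\qquad 0<x<1,
\end{equation}
where
\[
h(y):=y^{-3/2}\sum_{n=0}^\infty(-1)^n\binom{-2\theta}{n}(\theta+n)\exp\Big(-\frac{(\theta+n)^2}{2\alpha^2\sigma^2y}\Big).
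\]
\item (Super-critical) If $\rho/\sqrt N\to\infty$, then $\nu=1$ and $\frac1N(\ell_1,\ell_2,\dots)\dto\PD(\theta)$.
\end{enumerate}
\end{thm}

\begin{thm}[Two dimensions]\label{thm:2}
Let $d=2$, $\alpha_c:=\kappa=\theta/(2\pi\sqrt{\det\Sigma})$ and $N\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item (Sub-critical I) If $\rho$ is fixed, then $\nu=0$ and $L_1\dto Y$.
\item (Sub-critical II, critical) If $\rho\to\infty$ and $\rho/\log N\to\alpha\in[0,\alpha_c]$, then $\nu=0$ and
\[\frac{\alpha_c\log L_1}{\rho}\dto U[0,1].\]
\item (Super-critical) If $\rho/\log N\to\alpha\in(\alpha_c,\infty]$, then $\nu=1-\alpha_c/\alpha$,
\[
\frac1{\nu N}(\ell_1,\ell_2,\dots)\dto\PD(\theta)\qquad\text{and}\qquad\frac{\log L_1}{\log N}\dto(1-\nu)\,U[0,1]+\nu\,\delta_1,
\]
the last law being a mixture of the uniform law and the point mass at $1$.
\end{enumerate}
\end{thm}

\begin{thm}[Dimension $d\ge3$]\label{thm:3}
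Let $d\ge3$, fix $\rho$ and let $N\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item (Sub-critical) If $\rho<\rho_c$, then $\nu=0$ and $L_1\dto Y$.
\item (Critical) If $\rho=\rho_c$, then $\nu=0$ and $L_1\dto Y$. In this case $\P(Y=j)\sim\kappa\rho_c^{-1}j^{-d/2}$ as $j\to\infty$.
\item (Super-critical) If $\rho>\rho_c$, then $\nu=1-\rho_c/\rho$,
\[
\frac1{\nu N}(\ell_1,\ell_2,\dots)\dto\PD(\theta)\qquad\text{and}\qquad\P(L_1=j)\to\theta\rho^{-1}\varphi^{*j}(0),\quad j\ge1.
\]
\end{enumerate}
\end{thm}

\subsection{Extensions and remarks}
\begin{itemize}[leftmargin=*]
\item The method: The cycle counts are independent Poisson variables conditioned on the total length $T$ being $N$. In place of conditioning, we sample the Poisson variables freely and add one cycle of length $N-T$, which is required to be a longest one. This produces an explicit weight $D$ (Lemma~\ref{lem:delete}). The weight can be large only when $N-T$ is small. Then all cycles are short and their total length is atypically large, so $D$ is bounded in $L^2$ (Lemma~\ref{lem:L2}).
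\item The critical cases: When $\nu=0$ we tune the Poisson means so that $\E T\approx(1-\delta)N$, and let $\delta\to0$ only at the end. With this choice the critical cases in dimensions $d\ge2$ need no separate argument. The critical case in dimension one is handled by the same proposition as the super-critical cases.
\item Small tori: Theorems~\ref{thm:1}(iv) and~\ref{thm:2}(iii) are proved in \cite{EP} under the further assumption $\rho\le N$, which the authors expected to be unnecessary. Our estimates hold for all $L>0$, so we have dropped it.
\item Partition functions: The paper \cite{EP} also finds sharp asymptotics for the partition function in the sub-critical regimes, and at criticality for $d\ge5$. We neither use nor reprove these.
\end{itemize}

\subsection{Background, previous results and related methods}\label{sec:background}

\subsubsection{Previous results}
The ideal Bose gas is the case of Gaussian $\varphi$ and $\theta=1$, whose cycles were studied by S\"ut\H{o} \cite{Suto1,Suto2}. Betz and Ueltschi \cite{BU1,BU2} found the critical density and the Poisson--Dirichlet limit at fixed $\rho$. They work with occupation numbers of Fourier modes, which requires $\hat\varphi\ge0$.

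The only proof of the full Theorems~\ref{thm:1}--\ref{thm:3} known to us is the original one \cite{EP}, which builds on work of Bogachev and Zeindler \cite{BZ}. It continues a generating function analytically beyond the unit disc and expands it at its singularity. It then uses a saddle point analysis below criticality, a Hankel contour and a stick-breaking induction above criticality, an induction on partition functions at criticality for $d\ge2$, and a further contour integral at criticality for $d=1$. Propositions~\ref{prop:sub} and~\ref{prop:super} replace all of these steps. We keep two ideas of \cite{EP}: comparing the cycle weights with Gaussian ones in Fourier space, and identifying the limit law of $L_1$ from lower bounds alone.

\subsubsection{Poisson representations}
Describing cycle counts by conditioned Poisson variables is classical \cite{SL,ABT}. K\"onig, Vogel and Zass \cite{KVZ} use this description, together with concentration estimates for short cycles, to treat the ideal gas at fixed density under several boundary conditions. Vogel \cite{Vog} obtains fine results at its critical point. Sun \cite{Sun} proves a general theorem on the convergence of marked macroscopic cycles to a Poisson process conditioned on its sum, a Poisson--Kingman limit in the sense of \cite{Pit}. That proof splits the weights into an effective and a background part and uses local limit estimates. Our Proposition~\ref{prop:super} is an unmarked statement of the same type, so the form of its limit is not new. Here the local limit theorem comes out of the argument as a by-product.

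\subsubsection{Deleting the largest part}
Lemma~\ref{lem:delete} is a discrete analogue of Perman's formula \cite{Per} for the joint law of the sum and the largest jump of a subordinator. Removing the largest summand is also a familiar device for conditioned heavy-tailed sums \cite{AL}. Letting one coordinate absorb a constraint is the ``deterministic second half'' sampling method of Arratia and DeSalvo; see \cite{DeS}. Our contribution is the $L^2$ bound on the resulting weight, and the observation that it settles every regime, including those in which the permutation has no long cycle.

\section{Preliminaries}

{\bf Constants and limits:} Constants $C,c>0$ may change from line to line. They never depend on $N$, $L$ or the cycle length $j$. Unless stated otherwise, limits are taken as $N\to\infty$ and inequalities are asserted for large $N$. Sequence spaces carry the product topology.

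{\bf Fourier transform:} We write $\hat\varphi(t):=\int\varphi(x)e^{-2\pi it\cdot x}dx$. Since $\varphi$ is a centered density, $\Sigma$ is positive definite and
\begin{equation}\label{eq:taylor}
|\hat\varphi(t)|<1\ \text{ for }t\ne0,\qquad \hat\varphi(t)=1-2\pi^2\,t\cdot\Sigma t+o(|t|^2)\ \text{ as }t\to0.
\end{equation}

{\bf Poisson processes:} Let $S$ be the sum of the points $(V_i)$ of a Poisson process on $(0,\infty)$ with intensity measure $\mu$, where $\int x\,d\mu<\infty$. We use the standard formulas
\begin{equation}\label{eq:campbell}
\E S=\int x\,d\mu,\qquad\var S=\int x^2\,d\mu,\qquad\E e^{sS}=\exp\int(e^{sx}-1)\,d\mu\quad(s\in\R),
\end{equation}
and Mecke's formula $\E\sum_iG(V_i,S)=\int\E\,G(x,S+x)\,d\mu(x)$ for $G\ge0$; see \cite[Chapters 3--4]{LP}.

{\bf Lower bounds suffice:} Let $\mu$ be a law with a density on an open interval $I$. If real random variables $X_N$ satisfy $\liminf\P(a<X_N\le a')\ge\mu((a,a'])$ for all $a<a'$ in $I$, then $X_N\dto\mu$. Indeed, we get lower bounds for $\P(X_N\le x)$ and $\P(X_N>x)$ that add up to $1$. Likewise, for a law $\mu$ on $\N=\{1,2,\dots\}$ it is enough that $\liminf\P(X_N=j)\ge\mu(\{j\})$ for each $j$.

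\section{Exact expressions for the cycle counts}

\subsection{Poisson representation}
Define the cycle weights, and for a parameter $\xi>0$ the Poisson means, by
\begin{equation}\label{eq:W}
W_j:=\theta\sum_{m\in\Z^d}\hat\varphi(m/L)^j,\qquad\lambda_j:=\frac{W_j}{j}\,e^{-j/\xi},\qquad j\ge1.
\end{equation}
Poisson summation gives $\varphi_\Lambda(x)=L^{-d}\sum_m\hat\varphi(m/L)e^{2\pi im\cdot x/L}$. Hence, with $y_{j+1}:=y_1$,
\begin{equation}\label{eq:cycle}
\theta\int_{\Lambda^j}\prod_{i=1}^j\varphi_\Lambda(y_{i+1}-y_i)\,dy_1\cdots dy_j=W_j,
\end{equation}
because only the terms in which all $j$ frequencies agree survive the integration. In particular $W_j\ge0$. Also $W_j\le\theta\sum_m|\hat\varphi(m/L)|$, so $\sum_j j\lambda_j<\infty$.

Let $Z=(Z_j)_{j\ge1}$ be independent Poisson variables with means $\lambda_j$. We regard $Z$ as a finite collection of cycles, $Z_j$ of them of length $j$. Let $\ell(Z)$ be the non-increasing list of their lengths, followed by zeros, and let $M$ be its first entry. For $B\subseteq\R$ put
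\[
T_B:=\sum_{j\in B\cap\N}jZ_j,\qquad T:=T_\N.
\]
We write $e_j$ for the collection consisting of one cycle of length $j$. For every finite collection $z$,
\begin{equation}\label{eq:add}
\P(Z=z+e_j)=\frac{\lambda_j}{z_j+1}\,\P(Z=z).
\end{equation}
The next lemma is well known; compare \cite[Proposition 3.1]{BU2}.

\begin{lemma}\label{lem:poisson}
For any $\xi>0$, the cycle counts of $\pi$ are distributed as $Z$ given $T=N$. Moreover,
\begin{equation}\label{eq:L1}
\P(L_1\in B)=\frac{\E[T_B\mid T=N]}{N},\qquad\P(L_1=j)=\frac{W_j}{N}\,e^{-j/\xi}\,\frac{\P(T=N-j)}{\P(T=N)}.
\end{equation}
\end{lemma}

\begin{proof}
The integral of \eqref{eq:model} over $\mathbf x$ factorizes over cycles. By \eqref{eq:cycle}, a permutation with cycle counts $z$ therefore has weight $\prod_jW_j^{z_j}$. There are $N!/\prod_jj^{z_j}z_j!$ such permutations. So the probability of $z$ is proportional to $\prod_j(W_j/j)^{z_j}/z_j!$, which on $\{\sum_j jz_j=N\}$ is proportional to $\P(Z=z)$.

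The first formula in \eqref{eq:L1} holds because the law of $\pi$ is invariant under conjugation. For the second, multiply \eqref{eq:add} by $z_j+1$ and sum over $z$ of total length $N-j$. This gives $\E[Z_j\one_{\{T=N\}}]=\lambda_j\P(T=N-j)$.
\end{proof}

The proof also shows that \eqref{eq:model} can be normalized exactly when $\P(T=N)>0$. For large $N$ this is guaranteed by \eqref{eq:lower} or by Proposition~\ref{prop:super}(ii), according to the regime.

\subsection{Deleting the longest cycle}
Given an integer $n\ge1$, set
\begin{equation}\label{eq:D}
J:=n-T,\qquad D:=\begin{cases}\dfrac{N\lambda_J}{Z_J+1}&\text{if }J\ge\max(M,1),\\[6pt]0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:delete}
For every bounded function $F$,
\begin{equation}\label{eq:delete}
N\,\E\big[F(Z)\one_{\{T=n\}}\big]=\E\big[F(Z+e_J)\,D\big],
\end{equation}
where the product on the right is $0$ if $D=0$. In particular $N\,\P(T=n)=\E D$.
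\end{lemma}

\begin{proof}
Consider the collections $z$ for which $J\ge\max(M,1)$. The map $z\mapsto z+e_J$ is a bijection from these onto the collections of total length $n$; its inverse deletes one longest cycle. Now sum \eqref{eq:add}, multiplied by $NF(z+e_J)$, over such $z$.
\end{proof}

\section{Basic properties of the weights}

\subsection{Asymptotics}
For $t>0$ let
\[
\Theta(t):=\theta\sum_{m\in\Z^d}e^{-2\pi^2t\,m\cdot\Sigma m}=\kappa t^{-d/2}\sum_{k\in\Z^d}e^{-k\cdot\Sigma^{-1}k/(2t)},
\]
the two series being equal by Poisson summation. The function $\Theta$ is continuous and tends to $\theta$ at infinity. Using the first series for $t\ge1$ and the second for $t\le1$ in the upper bound, we have
\begin{equation}\label{eq:Theta}
\max(\theta,\kappa t^{-d/2})\le\Theta(t)\le\kappa t^{-d/2}+C.
\end{equation}

\begin{lemma}\label{lem:W}
There is a sequence $\eta_j\to0$ such that for all $j\ge1$ and $L>0$,
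\[
|W_j-\Theta(j/L^2)|\le\eta_j\,(1+L^dj^{-d/2}).
\]
\end{lemma}

\begin{proof}
Outside a large ball, $|\hat\varphi(t)|\le(1+|t|^2)^{-d-1}$. Inside it, \eqref{eq:taylor} gives $|\hat\varphi(t)|\le1-(d+1)c|t|^2$ for some $c\in(0,1]$. Hence $|\hat\varphi(t)|\le(1+c|t|^2)^{-d-1}$ everywhere. By Bernoulli's inequality, the functions $g_j(u):=\hat\varphi(u/\sqrt j)^j$ then satisfy $|g_j(u)|\le(1+c|u|^2)^{-d-1}$. By \eqref{eq:taylor} they converge locally uniformly to $g(u):=e^{-2\pi^2u\cdot\Sigma u}$. Therefore
\[
\epsilon_j:=\sup_u\,(1+|u|^2)^d\,|g_j(u)-g(u)|
\]
is finite and tends to $0$. With $s:=\sqrt j/L$ we conclude that
\[
|W_j-\Theta(s^2)|\le\theta\sum_{m\in\Z^d}|g_j(sm)-g(sm)|\le\theta\epsilon_j\Big(\sum_{k\in\Z}\frac1{1+s^2k^2}\Big)^d\le\theta\epsilon_j\Big(1+\frac\pi s\Big)^d.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:W}
The weights have the following properties.
\begin{enumerate}[label=(\roman*)]
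\item As $j\to\infty$, $W_j\sim\Theta(j/L^2)$ uniformly in $L$. In particular $W_j\ge\theta/2$ for $j\ge C$.
\item For all $j$, $N$ and $L$,
\begin{equation}\label{eq:WN}
\Big|\frac{W_j}N-\frac{\kappa}{\rho\,j^{d/2}}\Big|\le\frac{\eta_j}{\rho\,j^{d/2}}+\frac CN.
\end{equation}
\item For fixed $j$ and $\rho$, $W_j/N\to\theta\rho^{-1}\varphi^{*j}(0)$. Moreover $\theta\varphi^{*j}(0)\sim\kappa j^{-d/2}$ as $j\to\infty$.
\item Suppose that $\rho\ge c$ and $\xi\le N$, and if $d=1$ also that $\xi\le C\rho^2$. Then there is a constant $A$ with
\begin{equation}\label{eq:A}
j^2\lambda_j\le AN\,e^{-j/(2\xi)},\qquad j\ge1.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:W} and \eqref{eq:Theta}. In (iii), $L^{-d}W_j$ is a Riemann sum for $\theta\int\hat\varphi^j=\theta\varphi^{*j}(0)$, and the second claim follows on letting $N\to\infty$ in \eqref{eq:WN}. For (iv), we get from \eqref{eq:WN} that
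\[
j^2\lambda_j\,e^{j/(2\xi)}\le C\,je^{-j/(2\xi)}+CN\rho^{-1}j^{1-d/2}e^{-j/(2\xi)}.
\]
The first term is at most $C\xi$. The second is at most $CN/\rho$ if $d\ge2$, and at most $CN\sqrt\xi/\rho$ if $d=1$.
\end{proof}

\subsection{The second moment of $D$}
The following estimate is used in all regimes. It holds for arbitrary Poisson means $\lambda_j$ depending on $N$.

\begin{lemma}\label{lem:L2}
Assume \eqref{eq:A}. Suppose that $n/N\to x\in(0,\infty)$ and $\limsup\E T_{[1,\gamma N]}/N<x$ for some $\gamma>0$. Then $\E D^2\le C$.
\end{lemma}

\begin{proof}
After decreasing $\gamma$ we may assume that $\gamma\le1$ and $(1+\gamma)\,\E T_{[1,\gamma N]}\le n-2\gamma N$. Let $U:=N/J$ if $D>0$, and $U:=0$ otherwise. Then $D\le AU^2$ by \eqref{eq:A}, so it is enough to show that $U$ has a uniform exponential tail.

Let $t\ge1/\gamma$ and $m:=N/t\le\gamma N$. If $U\ge t$ then $M\le J\le m$, and hence $T_{[1,m]}=T\ge n-\gamma N$. Put $s:=\gamma/m$, so that $e^{sj}-1\le(1+\gamma)sj$ for $j\le m$. Markov's inequality and \eqref{eq:campbell} give
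\[
\P(U\ge t)\le\exp\big(s(1+\gamma)\,\E T_{[1,m]}-s(n-\gamma N)\big)\le e^{-s\gamma N}=e^{-\gamma^2t}.\qedhere
\]
\end{proof}

\section{The sub-critical regime and the critical case in dimensions $d\ge2$}

This section proves parts (i) and (ii) of all three theorems. They amount to the following cases.
\begin{description}[font=\normalfont,leftmargin=!,labelwidth=50pt]
\item[(Fixed)] $d\ge1$ and $\rho\le\rho_c$ is fixed.
\item[(Sub1)] $d=1$, $\rho\to\infty$ and $\rho=o(\sqrt N)$.
\item[(Sub2)] $d=2$, $\rho\to\infty$ and $\rho/\log N\to\alpha\le\alpha_c$.
\end{description}

\subsection{Removing the conditioning}

\begin{prop}\label{prop:sub}
Fix $\delta\in(0,1)$ and $b>0$. Let $\xi=o(N)$ be such that \eqref{eq:A} holds and $\E T/N\to1-\delta$. Then for any sets $B=B_N\subseteq[1,b\xi]$,
\[
\P(L_1\in B)\ge\frac{\E T_B}N-3\sqrt{b\delta}-o(1).
\]
\end{prop}

\begin{proof}
Take $n=N$ in \eqref{eq:D}. By \eqref{eq:A}, $\var T=\sum_jj^2\lambda_j\le2AN\xi=o(N^2)$. Thus $J/N\to\delta$ in probability, and also
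\[
\P(M\ge\delta N/2)\le\sum_{j\ge\delta N/2}\lambda_j\le\frac{4\var T}{\delta^2N^2}\to0.
\]
So with probability tending to $1$ we have $M<\delta N/2\le J\le2\delta N$. On this event $Z_J=0$ and $D=(N/J)W_Je^{-J/\xi}$. Since $J\le N$, Corollary~\ref{cor:W}(i) yields
\begin{equation}\label{eq:lower}
\E D\ge c\,e^{-2\delta N/\xi}.
\end{equation}

Let $\epsilon:=3\sqrt{b\delta}$ and $\mathcal E:=\{T_B\le\E T_B-\epsilon N\}$. Note that $\sum_{j\in B}j^2\lambda_j\le b\xi\,\E T\le b\xi N$. We use \eqref{eq:campbell}, the bound $e^{-u}\le1-u+u^2/2$ for $u\ge0$, and Markov's inequality with $s:=\epsilon/(b\xi)$ to get
\[
\P(\mathcal E)\le e^{-s\epsilon N}\,\E e^{-s(T_B-\E T_B)}\le e^{-s\epsilon N+s^2b\xi N/2}=e^{-9\delta N/(2\xi)}.
\]
Adding a cycle cannot decrease $T_B$, so $Z+e_J\in\mathcal E$ implies $Z\in\mathcal E$. Hence Lemma~\ref{lem:delete}, the Cauchy--Schwarz inequality, Lemma~\ref{lem:L2} and \eqref{eq:lower} give
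\[
\P(\mathcal E\mid T=N)\le\frac{\E[D\one_{\mathcal E}]}{\E D}\le\frac{C\sqrt{\P(\mathcal E)}}{\E D}\le Ce^{-\delta N/(4\xi)}\to0.
\]
The first formula in \eqref{eq:L1} completes the proof.
\end{proof}

\subsection{Proof of parts (i) and (ii) of the main theorems}
In each case we choose $\xi$ and evaluate $\E T_B=\sum_{j\in B}W_je^{-j/\xi}$. The bound \eqref{eq:A} will always hold by Corollary~\ref{cor:W}(iv). When $\rho\to\infty$ we may replace $W_j/N$ by $\kappa\rho^{-1}j^{-d/2}$ in the sums below. Indeed, the term $C/N$ in \eqref{eq:WN} contributes $O(\xi/N)$. The other error term is negligible because $\eta_j\to0$ and each fixed $j$ contributes $O(1/\rho)$.

\smallskip
\emph{Case (Fixed).} Fix $0<r<r_*$ and define $\xi$ by $e^{-1/\xi}=r$. By Corollary~\ref{cor:W}(ii),(iii) and dominated convergence,
\[
\frac{\E T}N\to\frac\theta\rho\sum_{j\ge1}\varphi^{*j}(0)r^j=:1-\delta\in(0,1).
\]
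Proposition~\ref{prop:sub} with $B=\{j\}$ and $b=j\log(1/r)$ gives
\[
\liminf\P(L_1=j)\ge\theta\rho^{-1}\varphi^{*j}(0)r^j-3\sqrt{b\delta}.
\]
As $r\uparrow r_*$ we have $\delta\to0$ while $b$ stays bounded, so the right side tends to $\P(Y=j)$. Hence $L_1\dto Y$ and $\nu=0$. The asymptotics of $\P(Y=j)$ at $\rho=\rho_c$ follow from Corollary~\ref{cor:W}(iii).

\smallskip
\emph{Case (Sub1).} Let $\zeta:=2\sigma^2\rho^2/\theta^2$, so that $\zeta\to\infty$, $\zeta=o(N)$ and $\kappa/\rho=(\pi\zeta)^{-1/2}$. Fix $u\in(0,1)$ and take $\xi:=u^2\zeta$. For $0\le a<a'\le\infty$, convergence of Riemann sums gives
\[
\frac1N\,\E T_{(a\zeta,a'\zeta]}=\sum_{a\zeta<j\le a'\zeta}\frac{e^{-j/\xi}}{\sqrt{\pi\zeta j}}+o(1)\to\int_a^{a'}\frac{e^{-x/u^2}}{\sqrt{\pi x}}\,dx.
\]
In particular $\E T/N\to u$. For $0<a<a'<\infty$, apply Proposition~\ref{prop:sub} with $\delta=1-u$ and $b=a'/u^2$, and then let $u\uparrow1$. The result is
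\[
\liminf\P(a<L_1/\zeta\le a')\ge\int_a^{a'}\frac{e^{-x}}{\sqrt{\pi x}}\,dx.
\]
Thus $L_1/\zeta\dto\gama(\frac12,1)$, and $\nu=0$ because $\zeta=o(N)$.

\smallskip
\emph{Case (Sub2).} Let $R:=\rho/\alpha_c$, so that $R\to\infty$ and $R\le(1+o(1))\log N$. Fix $0<a<a'<u<1$ and take $\xi:=e^{uR}=o(N)$ and $B:=(e^{aR},e^{a'R}]$. Then
\[
\frac{\E T}N=\frac1R\sum_{j\ge1}\frac{e^{-j/\xi}}j+o(1)\to u,\qquad\frac{\E T_B}N=\frac1R\sum_{j\in B}\frac{e^{-j/\xi}}j+o(1)\to a'-a.
\]
Apply Proposition~\ref{prop:sub} with $\delta=1-u$ and $b=1$, and let $u\uparrow1$. We get $\liminf\P(L_1\in B)\ge a'-a$, so $(\log L_1)/R\dto U[0,1]$. Since $e^{a'R}=o(N)$, we also have $\nu\le1-a'$ for every $a'<1$, and so $\nu=0$.\qed

\section{The super-critical regime}\label{sec:super}

From now on $\xi=N$. The table lists the remaining cases and attaches to each a number $\tau\in[0,1)$ and a function $w$. The last case is treated along with the others here and is completed in Section~\ref{sec:crit}.
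\[
\begin{array}{llll}
\text{(Super1)}\quad&d=1,\ \ \rho/\sqrt N\to\infty,&\tau:=0,&w:=\theta,\\[2pt]
\text{(Super2)}&d=2,\ \ \rho/\log N\to\alpha\in(\alpha_c,\infty],\quad&\tau:=\alpha_c/\alpha,\quad&w:=\theta,\\[2pt]
\text{(Super3)}&d\ge3,\ \ \rho>\rho_c\text{ fixed},&\tau:=\rho_c/\rho,&w:=\theta,\\[2pt]
\text{(Crit1)}&d=1,\ \ \rho/\sqrt N\to\alpha\in(0,\infty),&\tau:=0,&w(x):=\Theta(\alpha^2x).
\end{array}
\]

\begin{lemma}\label{lem:hyp}
In these four cases \eqref{eq:A} holds, and so do
\begin{gather}
W_j\to w(x)\quad\text{whenever }j/N\to x\in(0,\infty),\label{eq:long}\\
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\Big|\frac1N\sum_{j\le\epsilon N}W_j-\tau\Big|=0.\label{eq:short}
\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{eq:A} is Corollary~\ref{cor:W}(iv). The ratio $N/L^2=\rho^{2/d}N^{1-2/d}$ tends to $\alpha^2$ in (Crit1) and to infinity otherwise, so \eqref{eq:long} follows from Corollary~\ref{cor:W}(i).

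For \eqref{eq:short} we sum \eqref{eq:WN}. If $d=1$, then $\frac1N\sum_{j\le\epsilon N}W_j\le C\sqrt{\epsilon N}/\rho+C\epsilon\le C\sqrt\epsilon$ for $\epsilon\le1$. If $d=2$ and $m\to\infty$, then
\begin{equation}\label{eq:log}
\frac1N\sum_{j\le m}W_j=(\alpha_c+o(1))\frac{\log m}\rho+O\Big(\frac mN\Big),
\end{equation}
and we take $m=\epsilon N$. If $d\ge3$, the terms with $K<j\le\epsilon N$ contribute $O(K^{-1/2}+\epsilon)$. We apply Corollary~\ref{cor:W}(iii) to the first $K$ terms and let $K\to\infty$.
\end{proof}

The next proposition is stated for general weights, as we will also apply it to the Ewens measure.

\begin{prop}\label{prop:super}
Let $\tau\ge0$, and let $w\colon(0,\infty)\to[\theta,\infty)$ be continuous with $\int_0^\infty w(x)e^{-x}dx<\infty$. Let $V_1>V_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $q(x):=w(x)e^{-x}/x$, and let $S$ be their sum. Suppose that weights $W_j\ge0$, depending on $N$, satisfy \eqref{eq:A}, \eqref{eq:long} and \eqref{eq:short}, where $\xi=N$ and $\lambda_j=W_je^{-j/N}/j$. Then:
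\begin{enumerate}[label=(\roman*)]
\item $(T/N,\ell(Z)/N)\dto(\tau+S,(V_1,V_2,\dots))$.
\item $S$ has a density $f$ which is continuous and positive on $(0,\infty)$. Uniformly for $n/N-\tau$ in a compact subset of $(0,\infty)$,
\[N\,\P(T=n)=f(n/N-\tau)+o(1).\]
\item If $n/N\to\tau+y$ with $y>0$, then the law of $\ell(Z)/N$ given $T=n$ converges to a law that depends only on $w$ and $y$.
\end{enumerate}
\end{prop}

The functions $w$ in the table meet these conditions by \eqref{eq:Theta}. We derive the theorems first and prove the proposition afterwards.

\subsection{Proof of the super-critical parts of the main theorems}
By \eqref{eq:L1} and Proposition~\ref{prop:super}(ii), uniformly in $j\le(1-\tau)N/2$,
\begin{equation}\label{eq:ratio}
\P(L_1=j)=\frac{W_j}N\Big(e^{-j/N}\,\frac{f(1-\tau-j/N)}{f(1-\tau)}+o(1)\Big).
\end{equation}
The bracket is close to $1$ when $j/N$ is small. So \eqref{eq:short} shows that in all four cases
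\begin{equation}\label{eq:nu}
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}|\P(L_1\le\epsilon N)-\tau|=0,\qquad\text{and hence}\qquad\nu=1-\tau.
\end{equation}
In (Super3), \eqref{eq:ratio} and Corollary~\ref{cor:W}(iii) give $\P(L_1=j)\to\theta\rho^{-1}\varphi^{*j}(0)$. In (Super2), \eqref{eq:ratio} and \eqref{eq:log} give $\P(L_1\le N^a)\to a\tau$ for $0<a<1$. As $1\le L_1\le N$, this is the stated limit law of $\log L_1/\log N$.

Finally consider the three cases with $w=\theta$. By Lemma~\ref{lem:poisson} and Proposition~\ref{prop:super}(iii) with $n=N$, the sequence $\frac1N(\ell_1,\ell_2,\dots)$ has a limit law that depends only on $\theta$ and $y=\nu$. The constant weights $W_j=\theta$ satisfy the hypotheses of the proposition with $w=\theta$ and $\tau=0$. For them the choice $n=\lfloor\nu N\rfloor$ gives the same $y$, and hence the same limit. But with these weights, the count in the proof of Lemma~\ref{lem:poisson} shows that $Z$ given $T=n$ is the cycle type of an Ewens permutation of $n$ points. The common limit is therefore $\PD(\theta)$ scaled by $\nu$. This proves Theorems~\ref{thm:1}(iv), \ref{thm:2}(iii) and~\ref{thm:3}(iii).\qed

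\subsection{Proof of Proposition~\ref{prop:super}}
Since $\int q=\infty$ and $\int xq(x)\,dx<\infty$, the points $V_i$ are infinite in number and $0<S<\infty$ almost surely.

\smallskip
\emph{Part (i).} Fix $\epsilon>0$. The functions $x\mapsto N\lambda_{\lceil xN\rceil}\one_{\{\lceil xN\rceil>\epsilon N\}}$ converge almost everywhere to $q\one_{(\epsilon,\infty)}$ by \eqref{eq:long}. By \eqref{eq:A} they are bounded by $A\max(x,\epsilon)^{-2}$, so they converge in $L^1(0,\infty)$. The entries of $\ell(Z)/N$ that exceed $\epsilon$ are a Poisson number of independent points, and we have just shown that the mean of this number and the law of each point converge. Hence their sum and their ordered list converge jointly in distribution to those of $\{V_i\colon V_i>\epsilon\}$.

Deleting the other cycles changes each coordinate of $\ell(Z)/N$ by at most $\epsilon$. Put $m:=\frac1N\sum_{j\le\epsilon N}W_j$. The contribution $T_{[1,\epsilon N]}/N$ of these cycles to $T/N$ has mean in $[e^{-\epsilon}m,m]$ and variance at most $\epsilon m$. So \eqref{eq:short} gives
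\[
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\E\big(T_{[1,\epsilon N]}/N-\tau\big)^2=0.
\]
Letting $\epsilon\downarrow0$ proves (i), by the usual approximation argument \cite[Theorem 3.2]{Bil}.

\smallskip
\emph{Parts (ii) and (iii).} Let $n/N\to\tau+y$ with $y>0$. By Skorokhod's representation theorem we may assume that the convergence in (i) is almost sure. Then $J/N\to y-S$ and $M/N\to V_1$. These two limits are almost surely distinct, since Mecke's formula gives
\[
\P(S+V_1=y)\le\E\sum_i\one_{\{S+V_i=y\}}=\int_0^\infty\P(S+2x=y)\,q(x)\,dx=0.
\]
If $y-S<V_1$, then eventually $D=0$. If $y-S>V_1$, then eventually $J>M$. In that case $Z_J=0$, the list $\ell(Z+e_J)$ is $J$ followed by $\ell(Z)$, and $D=N\lambda_J\to q(y-S)$ by \eqref{eq:long}. Lemma~\ref{lem:L2} applies because of \eqref{eq:short}, so the variables $D$ are uniformly integrable. We may therefore pass to the limit in \eqref{eq:delete}: for bounded continuous $F$,
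\begin{equation}\label{eq:limit}
N\,\E\big[F(\ell(Z)/N)\one_{\{T=n\}}\big]\to\E\big[F(y-S,V_1,V_2,\dots)\,q(y-S)\one_{\{y-S>V_1\}}\big].
\end{equation}

Let $f(y)<\infty$ be the right side for $F=1$. To see that $f(y)>0$ it suffices to check that $\P(S<y/2)>0$. For small $\epsilon$, the points below $\epsilon$ have sum less than $y/2$ with positive probability. Independently, there are no other points with positive probability. So $f(y)>0$, and dividing \eqref{eq:limit} by its case $F=1$ proves (iii).

We have shown that the functions $f_N(y):=N\,\P(T=\lfloor(\tau+y)N\rfloor)$ satisfy $f_N(y_N)\to f(y)$ for every sequence $y_N\to y>0$. By a diagonal argument this forces $f$ to be continuous, and then by compactness $f_N\to f$ locally uniformly. Hence $\P(a<T/N-\tau\le a')\to\int_a^{a'}f$ for $0<a<a'<\infty$, and (i) identifies $f$ as the density of $S$. This proves (ii).\qed

\section{The critical case in dimension 1}\label{sec:crit}

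It remains to prove Theorem~\ref{thm:1}(iii), which is case (Crit1). Put $\beta:=2\alpha^2\sigma^2$, so that $w(x)=\theta\sum_{m\in\Z}e^{-\pi^2\beta m^2x}$. We first compute the density $f$ of Proposition~\ref{prop:super}. Up to scaling and exponential tilting, it is one of the laws surveyed by Biane, Pitman and Yor \cite{BPY}, and the calculation is classical.

\begin{lemma}\label{lem:f}
In case (Crit1), $f(y)$ is a constant multiple of $e^{-y}h(y)$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $s\ge0$ and $z:=\sqrt{(1+s)/\beta}$, and write $\propto$ for equality up to a positive factor independent of $s$. We use \eqref{eq:campbell}, the integral $\int_0^\infty(1-e^{-sx})e^{-ax}\frac{dx}x=\log\frac{a+s}a$ and the product $\sinh z=z\prod_{m\ge1}(1+\frac{z^2}{\pi^2m^2})$ to obtain
\[
\E e^{-sS}=\prod_{m\in\Z}\Big(\frac{1+\pi^2\beta m^2}{1+s+\pi^2\beta m^2}\Big)^\theta\propto(2\sinh z)^{-2\theta}=\sum_{n\ge0}(-1)^n\binom{-2\theta}ne^{-2(\theta+n)z}.
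\]
All terms of the last series are positive. Into each we insert the identity
\[
e^{-2a\sqrt p}=\frac a{\sqrt\pi}\int_0^\infty e^{-py}\,y^{-3/2}e^{-a^2/y}\,dy,\qquad a,p>0,
\]
with $a=(\theta+n)/\sqrt\beta$ and $p=1+s$. This gives $\E e^{-sS}\propto\int_0^\infty e^{-sy}e^{-y}h(y)\,dy$. The series defining $h$ converges locally uniformly, so $h$ is continuous, as is $f$. The claim now follows from the uniqueness of Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(iii)]
We know from \eqref{eq:nu} that $\nu=1$. Let $g$ be a bounded continuous function on $\R$ that vanishes on $(-\infty,\epsilon]$ for some $\epsilon>0$. With $J=N-T$, the second formula in \eqref{eq:L1} reads
\[
\E\,g(L_1/N)=\frac{\E\big[g(J/N)\,W_Je^{-J/N}\one_{\{J\ge1\}}\big]}{N\,\P(T=N)}.
\]
By \eqref{eq:A}, $W_Je^{-J/N}\le A/\epsilon$ when $J\ge\epsilon N$. By Proposition~\ref{prop:super}, $J/N\dto1-S$ and the denominator tends to $f(1)$. Hence \eqref{eq:long}, bounded convergence and Lemma~\ref{lem:f} give
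\[
\E\,g(L_1/N)\to\int_0^1g(x)\,w(x)\,e^{-x}\,\frac{f(1-x)}{f(1)}\,dx=\int_0^1g(x)\,w(x)\,\frac{h(1-x)}{h(1)}\,dx.
\]
By \eqref{eq:nu} with $\tau=0$, no mass escapes to the origin. So $w(x)h(1-x)/h(1)$, which is \eqref{eq:density}, is a probability density on $(0,1)$, and $L_1/N$ converges in distribution to the corresponding law.
\end{proof}

\end{document}
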